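\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\def\P{{\bf P}}
\def\X{\mathcal{X}}
\def\Z{\mathcal{Z}}
\def\B{\mathcal{B}}

\begin{document}
\title{\bf A short proof of the limit theorem behind\\ adjusted Viterbi training}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adjusted Viterbi training rests on a theorem of Lember and Koloydenko: the
empirical distribution of the observations that the Viterbi alignment assigns
to a state of a hidden Markov model converges almost surely, and the limit is
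given by a renewal formula. We give a short, self-contained proof under the
same hypotheses. Once every step of a path is normalized to have weight at
most one, the existence of barriers follows from two path replacements. The
ergodic theorem and Kac's decomposition then give the limit, without renewal
theory. We also show that the hypotheses allow a state for which the formula
reads $0/0$ and the empirical distributions diverge, so the original statement
has to exclude such states.
\end{abstract}

\section{Introduction}
Let $X_1,\ldots,X_n$ be observations from a hidden Markov model (HMM) with
finitely many states. A {\em Viterbi alignment} is a most likely sequence of
hidden states given these observations. {\em Viterbi training}, a cheap
substitute for the EM algorithm, re-estimates the emission distribution $P_j$
of state $j$ from $\hat P_j^n$, the empirical measure of the observations
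aligned with $j$. Alignments make mistakes even under the true parameters, so
$\hat P_j^n$ need not approach $P_j$. The {\em adjusted Viterbi training} of
Lember and Koloydenko \cite{LK07,LK08} corrects the resulting bias. It
requires limiting measures $Q_j$ with
\begin{equation}\label{goal}
\hat P_j^n\Rightarrow Q_j\quad\text{a.s.},
\end{equation}
where $\Rightarrow$ denotes weak convergence. The main result of \cite{LK07}
(Theorem~4.4 there) asserts \eqref{goal} and gives a formula for $Q_j$.

The difficulty is that one new observation can change the whole alignment.
Caliebe and R\"osler \cite{CR} proved that alignments stabilize in some
special models. The general approach of \cite{LK07} is to exhibit a
{\em barrier}, a block of observations that forces the alignment through a
given state whatever surrounds the block. The construction is verified in
eighteen parts, which track the Viterbi scores from one stage of the block to
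the next; see also \cite{LK10}. A case analysis then separates the barriers,
and a renewal argument gives \eqref{goal}. Lember and Sova
\cite[Corollary~4.1]{LS20} obtain barriers in a stronger sense by specializing
a construction theorem for pairwise Markov models, and they prove
regenerativity by the splitting method in \cite{LS21}.

Our proof runs as follows. We divide the densities at each observation by a
common factor, chosen so that no step of any path has weight above one. Along
a reference path on which each state is preceded by its most probable
predecessor, suitable observations make every step weigh exactly one. Any
other path loses a fixed factor each time it differs from the reference path.
Joining the reference path and leaving it again costs a bounded factor.
Hence an optimal path meets a long reference path on both sides of its
midpoint, and between two meetings it cannot do better than follow it. This
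proves the existence of barriers (Lemma~\ref{barriers}) with no score
recursions and no decomposition into cycles. Between barriers the alignment
is a stationary function of the observations, so the ergodic theorem applies
directly. {\em This gives the main result, Theorem~\ref{main}.}

Several ingredients are borrowed. The shape of the barrier, a path of most
probable predecessors between two buffers, comes from \cite{LK07}. Strong
barriers, their compatibility with lexicographic tie-breaking, and the form
(A2) of the cluster condition are in \cite{LS20,LS21}. The two-sided
stationary alignment appears in Kuljus and Lember \cite{KL}, and the
decomposition by the last occurrence of an event is Kac's \cite{Kac}. That
long optimal walks reach and follow a critical loop is familiar in max-plus
algebra \cite{SAD,KSB}. What we add is the normalized, whole-block
verification of the barrier, a separation argument without cases, and a route
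to the formula that needs neither regenerativity nor moment bounds.

One correction to the statement is necessary. The theorem in \cite{LK07} is
stated for all states, but its formula divides by a quantity that can vanish
under its hypotheses. We prove it for every state for which the formula is
defined. Example~\ref{counter} shows that \eqref{goal} can fail for the others.

\section{Viterbi alignment}
\subsection{The model}
Let $Y$ be a stationary, irreducible and aperiodic Markov chain on
$S=\{1,\ldots,K\}$, with transition matrix $\mathbb{P}=(p_{ij})$ and
stationary distribution $\pi$. We take $K\ge2$, since with one state there is
nothing to align. The observations are $X_t=h(Y_t,e_t)$, where $h$ is
measurable and the $e_t$ are i.i.d.\ and independent of $Y$. They take values
in a separable metric space $\X$ with Borel $\sigma$-algebra $\B$. The law
$P_j$ of $h(j,e_t)$ has a density $f_j:\X\to[0,\infty)$ with respect to a
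measure $\lambda$.

We may let $t$ range over $\mathbb{Z}$, although only the $X_t$ with $t\ge1$
are observed. The processes $Y$ and $e$ are independent and mixing, so $(X,Y)$
is stationary and ergodic. We write $x_{a\ldots b}$ for $(x_a,\ldots,x_b)$.

\subsection{Alignments and empirical measures}
An {\em alignment} of $x_{1\ldots n}$ is a path $y\in S^n$ that maximizes the
likelihood
\[
\Lambda(y;x_{1\ldots n})=\pi_{y_1}f_{y_1}(x_1)\prod_{t=2}^n p_{y_{t-1}y_t}f_{y_t}(x_t).
\]
We shall also use alignments with another initial distribution in place of
$\pi$. As in \cite{LK07}, ties are broken by the reverse lexicographic order:
of two paths, the larger is the one with the larger state at the last time
where they differ. Let $v(x_{1\ldots n})$ be the largest alignment. The true
path has positive likelihood a.s., hence so does $v(X_{1\ldots n})$.

Put $V'_{1\ldots n}=v(X_{1\ldots n})$, where each $V'_t$ depends on $n$, and
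define
\begin{equation}\label{emp}
\hat P_j^n(A)=\frac{\sum_{t=1}^n I\{X_t\in A,\ V'_t=j\}}{\sum_{t=1}^n I\{V'_t=j\}},
\qquad A\in\B .
\end{equation}
If the denominator is zero, $\hat P_j^n$ is an arbitrary fixed probability
measure $P^*$.

\section{Nodes and barriers}
\subsection{Barriers and piecewise alignments}
We index a block of $2r+1$ observations, $r\ge1$, by $-r,\ldots,r$.

\begin{definition}\label{defbar}
A path $y_{-r\ldots r}$ is optimal for the block $x_{-r\ldots r}$ if
\begin{equation}\label{blocklik}
f_{y_{-r}}(x_{-r})\prod_{t=-r+1}^{r}p_{y_{t-1}y_t}f_{y_t}(x_t)
\end{equation}
is positive, and is maximal among the paths with the same two end states.
The block is an $l$-barrier if every optimal path has $y_0=l$.
\end{definition}

\begin{definition}\label{defnode}
Let $B\subset\X^{2r+1}$ be a set of $l$-barriers. A time $u$ is a node of a
sequence of observations if the sequence contains the block
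$x_{u-r\ldots u+r}$ and this block lies in $B$. The set $B$ is separated if,
in every sequence, distinct nodes are more than $r$ apart.
\end{definition}

Our barriers are also $l$-barriers of order $r$ in the sense of \cite{LK07}.
That notion asks that, for any observations before the block and any $j\in S$,
some maximizer of $\Lambda(y;x_{1\ldots u+r})\,p_{y_{u+r}j}$ have $y_u=l$,
where $u$ is the centre of the block. This is trivial if the maximum is zero.
Otherwise every maximizer is optimal for the block.

For $z\in\X^k$, let $\phi(z)$ be the largest $y\in S^k$ that maximizes
$\prod_{t=1}^k p_{y_{t-1}y_t}f_{y_t}(z_t)$ subject to $y_0=y_k=l$.

\begin{proposition}\label{pieces}
Fix any initial distribution. Suppose that $x_{1\ldots n}$ has an alignment of
positive likelihood and has nodes $u_0<\cdots<u_k$. Then
$v=v(x_{1\ldots n})$ is in state $l$ at every node, $v_{1\ldots u_0}$ depends
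only on $x_{1\ldots u_0}$, and
\[
v_{u_{i-1}+1\ldots u_i}=\phi(x_{u_{i-1}+1\ldots u_i}),\qquad i=1,\ldots,k.
\]
If the initial distribution is $(p_{lj})_{j\in S}$, then also
$v_{1\ldots u_0}=\phi(x_{1\ldots u_0})$.
\end{proposition}
\begin{proof}
The restriction of an alignment to a block is optimal for that block, since
otherwise the alignment could be improved there. So every alignment is in
state $l$ at every node. For paths with this property, the likelihood is a
product of factors that depend separately on the parts of the path in
$[1,u_0],(u_0,u_1],\ldots,(u_k,n]$. The maximum is positive, so the alignments
are exactly the concatenations of maximizers of these factors. The largest
concatenation is the concatenation of the largest maximizers.
\end{proof}

Thus $v(x_{1\ldots n})$ is the proper piecewise alignment of \cite{LK07},
although its definition does not mention $B$.

\subsection{Existence of separated barriers}
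Let $p_j^*=\max_i p_{ij}$, which is positive by irreducibility. We assume the
following.
\begin{enumerate}[({A}1)]
\item For every $j\in S$,
\[
P_j\bigl(x:\ p_j^*f_j(x)>p_i^*f_i(x)\text{ for all }i\ne j\bigr)>0 .
\]
\item There is a nonempty $C\subset S$ such that some power of
$\mathbb{Q}=(p_{ij})_{i,j\in C}$ has only positive entries, and
\[
\lambda\bigl(x:\ f_i(x)>0\text{ for all }i\in C,\ \ f_i(x)=0\text{ for all }i\notin C\bigr)>0 .
\]
\end{enumerate}
The hypotheses of \cite{LK07} are (A1) and the same condition on $\mathbb{Q}$
for a {\em cluster} $C$. With $G_C$ the intersection of the supports of the
$P_i$, $i\in C$, this means that the set
$G_C\cap\{f_i>0\text{ for all }i\in C\}$ has positive $P_j$-measure for
$j\in C$, while $P_j(G_C)=0$ for $j\notin C$. That set then has positive
$\lambda$-measure, and $f_j=0$ almost everywhere on it for $j\notin C$. So the
hypotheses of \cite{LK07} imply (A1) and (A2).

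\begin{lemma}\label{barriers}
Under {\rm(A1)} and {\rm(A2)} there exist $r\ge1$, a path $q=q_{-r\ldots r}$
and a measurable set $B=B_{-r}\times\cdots\times B_r$ such that $B$ is a
separated set of $l$-barriers for $l=q_0$, and
\[
\P(X_{-r\ldots r}\in B,\ Y_{-r\ldots r}=q)>0 .
\]
\end{lemma}
The proof is in Appendix \S\ref{prooflemma}. The lemma contains Lemmas~3.1 and
3.2 of \cite{LK07}, with block length $M=2r+1$.

\section{Alignment process}
\subsection{Preliminaries}
From now on $r,q,B,l$ are as in Lemma~\ref{barriers}. Let
\[
E_u=\{X_{u-r\ldots u+r}\in B,\ Y_{u-r\ldots u+r}=q\},\qquad u\in\mathbb{Z}.
\]
By ergodicity, $E_u$ a.s.\ occurs for infinitely many positive and infinitely
many negative $u$. So $X_1,X_2,\ldots$ has infinitely many nodes, and by
Proposition~\ref{pieces} each coordinate of $v(X_{1\ldots n})$ is eventually
constant in $n$.

\begin{definition}
The alignment process, or infinite alignment, is $V=(V_t)_{t\ge1}$, where
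$V_t=\lim_n v(X_{1\ldots n})_t$. The measure $\hat Q_j^n$ is defined by
\eqref{emp} with $V_t$ in place of $V'_t$.
\end{definition}

The limits are expressed through the model restarted at a node. Let
$Y^r_i=q_i$ for $1\le i\le r$, and let $Y^r$ continue as a Markov chain with
matrix $\mathbb{P}$. Given $Y^r$, let the $X^r_i$ be independent, with law
$P_{q_i}(\,\cdot\mid B_i)$ for $i\le r$ and law $P_{Y^r_i}$ for $i>r$. By the
Markov property and the product form of $B$,
\begin{equation}\label{palm}
(X^r_i,Y^r_i)_{i\ge1}\ \text{ has the conditional law of }\ (X_i,Y_i)_{i\ge1}\ \text{ given }E_0 .
\end{equation}
In particular, $X^r$ a.s.\ has infinitely many nodes, and every initial
segment of $Y^r$ has positive likelihood under the initial distribution
$(p_{lj})_{j\in S}$. Let $V^r$ be the infinite alignment of $X^r$ under this
initial distribution.\footnote{The displayed definition of $V^r$ in
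\cite{LK07} does not show the initial distribution. This is the one used in
the proof of regenerativity there.} Put $Z^r=(X^r,V^r)$ and
\begin{align}
\tau_0^r&=\min\{u>r:\ X^r_{u-r\ldots u+r}\in B,\ Y^r_{u-r\ldots u+r}=q\},\label{tau}\\
w_j&=\sum_{i=1}^\infty\P(V^r_i=j,\ \tau_0^r\ge i).\nonumber
\end{align}

\subsection{Limiting measures}
\begin{theorem}\label{main}
Assume {\rm(A1)} and {\rm(A2)}. For every $j\in S$ the number $w_j$ is finite,
and the relative frequencies of $j$ in $V'_{1\ldots n}$ and in $V_{1\ldots n}$
converge a.s.\ to $\P(E_0)\,w_j$. For every $j$ with $w_j>0$,
\begin{equation}\label{formula}
Q_j(A)=\frac{\sum_{i=1}^\infty\P(Z^r_i\in A\times\{j\},\ \tau_0^r\ge i)}
{\sum_{i=1}^\infty\P(V^r_i=j,\ \tau_0^r\ge i)},\qquad A\in\B,
\end{equation}
defines a probability measure, and
\[
\hat P_j^n\Rightarrow Q_j\quad\text{a.s.},\qquad
\hat Q_j^n\Rightarrow Q_j\quad\text{a.s.}
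\]
\end{theorem}
The proof is in Appendix \S\ref{prooftheorem}.

\begin{remark}\rm
That proof uses only that, between consecutive occurrences of $B$, the
alignments consist of pieces given by one measurable rule $\phi$. It therefore
also applies to the piecewise alignments built from the other barrier sets and
selection schemes admitted in \cite{LK07}, wherever the node lies in the
block. The convergence needs nothing more. Formula \eqref{formula} needs each
occurrence of $B$ to begin after the node of the preceding one, a property on
which \cite{LK07} also relies when it identifies the law of $\tau_0^r$ with
that of the time between renewals.
\end{remark}

\subsection{A counterexample}
We always have $w_l\ge1$, because $V^r$ is in state $l$ at time $\tau_0^r$.
For other states, (A1) and (A2) do not force $w_j>0$.

\begin{example}\label{counter}\rm
Let $K=3$ and $\X=\{a,b,c\}$, and take
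\[
\mathbb{P}=\begin{pmatrix}1/3&1/3&1/3\\ 1&0&0\\ 19/20&1/20&0\end{pmatrix},
\qquad
\begin{array}{c|ccc}
&a&b&c\\\hline
f_1&0.8&0.1&0.1\\
f_2&0.2&0.41&0.39\\
f_3&0.2&0.4&0.4
\end{array}
\]
Here $(p_1^*,p_2^*,p_3^*)=(1,\frac13,\frac13)$, and the letters $a,b,c$ witness
(A1) for the states $1,2,3$ respectively. The set $S$ is a cluster and
$\mathbb{P}^2$ is positive, so the hypotheses of \cite{LK07} hold.

State 3 is entered only from 1, and is left for 1 or 2. At every letter,
$\frac{19}{20}f_3<f_2$ and $\frac1{20}f_3<\frac13f_1$. Hence replacing $131$ by
$121$, or $132$ by $112$, strictly increases a positive likelihood. Since
$\pi_3<\pi_2<\pi_1$, so does replacing an initial $31$ by $21$, or an initial
$32$ by $12$. Thus an alignment can visit state 3 only at the last time. By
Theorem~\ref{main}, $w_3=0$, and \eqref{formula} reads $0/0$.

Let $n\ge3$. If $X_n=a$, the alignment ends in 1, because
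$p_{i1}f_1(a)>p_{ij}f_j(a)$ for all $i$ and all $j\ne1$. Then
$\hat P_3^n=P^*$. If $(X_{n-1},X_n)=(a,c)$, the alignment ends in 3, because
the alignment of $X_{1\ldots n-1}$ ends in 1 and $p_{13}f_3(c)>p_{ij}f_j(c)$
for all $i$ and all $j\ne3$. Then $\hat P_3^n$ is the point mass at $c$. Both
cases occur infinitely often a.s. So $\hat P_3^n$ diverges, unless the
arbitrary measure $P^*$ happens to be that point mass.
\end{example}

\section{Appendix}
\subsection{Proof of Lemma \ref{barriers}}\label{prooflemma}

\subsubsection{Normalized weights}
Put $F(x)=\max_i p_i^*f_i(x)$ and, for $0<\epsilon<1$,
\begin{align*}
\X_j&=\{x:\ p_i^*f_i(x)<(1-\epsilon)p_j^*f_j(x)\text{ for all }i\ne j\},\\
\Z&=\{x:\ f_i(x)>\epsilon F(x)\text{ for all }i\in C,\ \ f_i(x)=0\text{ for all }i\notin C\}.
\end{align*}
As $\epsilon\downarrow0$, these sets increase to the sets in (A1) and (A2).
Fix $\epsilon$ so small that $P_j(\X_j)>0$ for all $j\in S$, that $P_j(\Z)>0$
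for all $j\in C$, and that every nonzero $p_{ij}$ is at least $\epsilon$. The
sets $\X_j$ are disjoint, $F=p_j^*f_j>0$ on $\X_j$, and $F>0$ on $\Z$.

For each $j$ choose a state $\rho(j)$ with $p_{\rho(j)j}=p_j^*$. When
$F(x)>0$, give the step from $i$ to $j$ at the observation $x$ the weight
\[
g(i,j,x)=p_{ij}f_j(x)/F(x).
\]
Three facts follow directly from the definitions.
\begin{enumerate}[(a)]
\item Every weight is at most 1.
\item If $x\in\X_k$, then $g(\rho(k),k,x)=1$, while $g(i,j,x)<1-\epsilon$ for
all $i$ and all $j\ne k$.
\item If $p_{ij}>0$, then $g(i,j,x)\ge\epsilon^2$ for $x\in\X_j$, and also for
$x\in\Z$ when $j\in C$.
\end{enumerate}

\subsubsection{The path $q$ and the set $B$}
Call a path {\em admissible} if all its transitions have positive probability.
All large powers of $\mathbb{Q}$ and of $\mathbb{P}$ are positive. So we can
fix $m$ such that any two states of $C$ are joined by an admissible $m$-step
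path inside $C$, and any two states of $S$ by at least two admissible $m$-step
paths. (For large $m$, the state halfway along can be any of the $K\ge2$
states.) Choose $N\ge2m$ with
\[
(1-\epsilon)^N<\epsilon^{8m},\qquad\text{and put}\quad r=N+2m .
\]

Take any $q_N$, and let $q_{t-1}=\rho(q_t)$ for $-N<t\le N$. Extend this path
at each end by $m$ admissible steps, so that $q_{-N-m}$ and $q_{N+m}$ lie in
$C$, and then by $m$ more admissible steps inside $C$. There are at least two
ways from $q_{-N-m}$ to $q_{-N}$, and at most one of them has
$q_{t-1}=\rho(q_t)$ at every step. We take another one, so that
\begin{equation}\label{defect}
q_{t-1}\ne\rho(q_t)\quad\text{for some }t\in(-N-m,-N].
\end{equation}
Finally, let
\[
B_t=\X_{q_t}\quad\text{for }|t|\le N+m,\qquad
B_t=\Z\quad\text{for }N+m<|t|\le r .
\]
The path $q$ is admissible and $P_{q_t}(B_t)>0$ for all $t$. Hence
$\P(X_{-r\ldots r}\in B,\ Y_{-r\ldots r}=q)>0$.

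\subsubsection{Every block in $B$ is a barrier}
Let $x\in B$, and let $y$ be optimal for $x$. Dividing \eqref{blocklik} by its
first factor and by $\prod_{t=-r+1}^rF(x_t)$ shows that $y$ maximizes
\[
W(y)=\prod_{t=-r+1}^{r}g(y_{t-1},y_t,x_t)
\]
among the paths with the same end states. These end states lie in $C$, because
\eqref{blocklik} is positive and $x_{-r},x_r\in\Z$. So there is an admissible
path $y'$ with the same end states that equals $q$ for $|t|\le N+m$ and stays
in $C$ at the other times. By (b), its $2N$ steps with $-N<t\le N$ have
weight 1. By (c), its other $4m$ steps have weight at least $\epsilon^2$.
Therefore
\[
W(y)\ge W(y')\ge\epsilon^{8m}>(1-\epsilon)^N .
\]
By (a) and (b), $y_t\ne q_t$ for fewer than $N$ times $t\in[-N,N]$. Hence $y$
agrees with $q$ at some $s\in[-N,-1]$ and at some $s'\in[1,N]$.

Suppose $y_0\ne q_0$. Then the weights of the steps of $y$ with $s<t\le s'$
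have product less than $1-\epsilon$. Replacing $y$ by $q$ on $[s,s']$ makes
all these weights 1 and leaves the others, which are positive, unchanged. This
contradicts the optimality of $y$. So $y_0=q_0$.

\subsubsection{$B$ is separated}
Let $t$ be the largest index in \eqref{defect}. Then $q_{s-1}=\rho(q_s)$ for
all $s\in(t,N]$. Suppose that $u$ and $u+k$ are both nodes, where
$1\le k\le r$. Then
\[
x_{u+k+t-1}\in B_{t-1}\cap B_{t+k-1},\qquad x_{u+k+t}\in B_t\cap B_{t+k}.
\]
Since $k\le2N$, the four indices of $B$ lie in $[-N-m,N]$. The sets $\X_j$ are
disjoint, so $q_{t-1}=q_{t+k-1}$ and $q_t=q_{t+k}$. But $t+k\in(t,N]$, which
gives $q_{t-1}=\rho(q_{t+k})=\rho(q_t)$, contrary to the choice of $t$.
\ \rule{0.5em}{0.5em}

\subsection{Proof of Theorem \ref{main}}\label{prooftheorem}

\subsubsection{A stationary alignment}
The two-sided sequence $X$ a.s.\ has infinitely many nodes in both directions.
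For each pair of consecutive nodes $u<u'$, put
$\bar V_{u+1\ldots u'}=\phi(X_{u+1\ldots u'})$. This defines $\bar V$ as a
measurable function of $X$ that commutes with the shift. Hence
$(X,Y,\bar V)$ is stationary and ergodic. Write $\bar Z=(X,\bar V)$.

Let $u_0$ be the first node after time $r$, and let $u(n)$ be the last node
not after $n-r$. By Proposition~\ref{pieces},
\[
V'_t=V_t=\bar V_t\qquad\text{for }u_0<t\le u(n).
\]
By Birkhoff's theorem, time averages of a bounded function of a stationary
ergodic process converge a.s.\ to its mean. In particular the nodes have a
positive limiting frequency, so $n-u(n)=o(n)$ a.s. Thus $V'$ and $V$ differ
from $\bar V$ at only $o(n)$ of the first $n$ times. Applying Birkhoff's
theorem again, we get for each $A\in\B$ and $j\in S$
\begin{equation}\label{lln}
\frac1n\sum_{t=1}^nI\{X_t\in A,\ V'_t=j\}\to\P(\bar Z_0\in A\times\{j\})\quad\text{a.s.},
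\end{equation}
and the same with $V_t$ in place of $V'_t$.

\subsubsection{The formula}
Let $\tau$ be the first $u\ge1$ for which $E_u$ occurs. Almost surely $E_{-i}$
occurs for some $i\ge1$. Splitting according to the least such $i$, and
shifting time by $i$, gives
\[
\P(\bar Z_0\in A\times\{j\})
=\sum_{i=1}^\infty\P(E_0,\ \tau\ge i,\ \bar Z_i\in A\times\{j\}).
\]
On $E_0$, time 0 is a node. By separation all later nodes exceed $r$, so they
are exactly the nodes of the one-sided sequence $X_1,X_2,\ldots$. Consequently
$\tau$ is given by \eqref{tau} with $(X,Y)$ in place of $(X^r,Y^r)$. Also, by
Proposition~\ref{pieces}, $(\bar V_i)_{i\ge1}$ is the infinite alignment of
$(X_i)_{i\ge1}$ under the initial distribution $(p_{lj})_{j\in S}$. In view of
\eqref{palm}, the conditional law of $((\bar Z_i)_{i\ge1},\tau)$ given $E_0$
is the law of $(Z^r,\tau_0^r)$. Therefore
\begin{equation}\label{kac}
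\P(\bar Z_0\in A\times\{j\})
=\P(E_0)\sum_{i=1}^\infty\P(Z^r_i\in A\times\{j\},\ \tau_0^r\ge i).
\end{equation}
With $A=\X$, \eqref{lln} and \eqref{kac} give the first assertion of the
theorem. If $w_j>0$, then \eqref{kac} shows that \eqref{formula} is the
probability measure $\P(X_0\in\cdot\mid\bar V_0=j)$. Taking ratios in
\eqref{lln} gives $\hat P_j^n(A)\to Q_j(A)$ and $\hat Q_j^n(A)\to Q_j(A)$
a.s.\ for each $A\in\B$.

\subsubsection{Weak convergence}
Outside a single null set, these limits hold for all finite unions $A$ of sets
from a countable base of $\X$. Every open set $G$ is an increasing union of
such sets, so $\liminf_n\hat P_j^n(G)\ge Q_j(G)$, and likewise for
$\hat Q_j^n$. By the portmanteau theorem \cite[Theorem~2.1]{Bil}, this
inequality for all open $G$ is equivalent to weak convergence.
\ \rule{0.5em}{0.5em}

\end{document}
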